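\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Surv}{\mathscr S}
\newcommand{\B}[1]{\mathcal B^{(#1)}_\sigma}
\newcommand{\Glo}{\underline\Gamma}
\newcommand{\Gup}{\overline\Gamma}

\begin{document}

\title[Speed in reducible multitype BRW]{Fractional moments and the speed of reducible multitype branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biggins [\emph{Ann. Appl. Probab.} \textbf{22} (2012) 1778--1821] found the speed of the rightmost particle in a reducible multitype branching random walk under exponential moment conditions that make the births linking different classes of types negligible. Here those conditions are removed. The speed is then not a function of the intensity measures, and arbitrarily many classes can contribute to it. When the linking births have regular tails it is given, outside an explicit borderline case, by a convex minimization involving their fractional moments. Without regularity, the almost sure upper and lower speeds are identified by a finite-dimensional variational problem, which yields a necessary and sufficient condition for a speed to exist. This covers every choice of reproduction laws with finite mean family sizes and a supercritical, aperiodic initial class. Examples show that both descriptions can fail on the borderline.
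\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A branching random walk with finitely many types grows from one particle, of type $\nu$, at the origin of $\R$. Each particle independently has a countable, possibly empty, family. The displacements of its children of type $\tau$ form a point process $Z_\tau$, and $\PP_\upsilon$ and $\EE_\upsilon$ refer to a parent of type $\upsilon$. Let $Z^{(n)}_\sigma$ record the positions of the particles of type $\sigma$ in generation $n$, and let $\B n$ be the supremum of these positions. No moment is assumed finite unless this is stated. Put
\[
m_{\upsilon\tau}(\theta)=\EE_\upsilon\int e^{\theta z}Z_\tau(dz),\qquad \theta\ge0 .
\]
The process has \emph{finite means} if all entries of $m(0)$ are finite.

The types fall into communicating classes $\cC_i$. Write $i\Rightarrow j$ when $i\ne j$ and a particle in $\cC_i$ can have a descendant in $\cC_j$. Let $\kappa_i(\theta)$ be the logarithm of the Perron--Frobenius eigenvalue of the block of $m(\theta)$ belonging to $\cC_i$, with $\kappa_i(\theta)=\infty$ if that block has an infinite entry. The exponent $\theta=\infty$ will also be needed. Weight each possible parent--child pair of types in $\cC_i$ by the essential supremum of the child's displacement, and let $U_i$ be the largest average weight of a cycle. At $\theta=\infty$ the ratio $\kappa_i(\theta)/\theta$ is read as $U_i$. A class is \emph{trivial} if it consists of one type that cannot recur, and then $\kappa_i$ and $U_i$ are $-\infty$.

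Throughout, $\nu\in\cC_1$, this class is aperiodic and supercritical ($0<\kappa_1(0)\le\infty$), and $\sigma$ is a type outside $\cC_1$ that can descend from $\nu$. Classes that cannot occur on a line of descent from $\nu$ to $\sigma$ are discarded. Let $\Surv$ be the event that $\cC_1$ is represented in every generation. Almost sure statements refer to $\PP_\nu$.

The irreducible case goes back to Biggins (1976). For the reducible case, Theorem 1.1 of Biggins (2012) states that, when $\Surv$ is almost sure, $\B n/n$ converges almost surely to
\begin{equation}\label{pair}
\Gamma_0=\max_{i\Rightarrow j}\ \inf_{0<\varphi\le\theta\le\infty}
\max\Bigl\{\frac{\kappa_i(\varphi)}{\varphi},\frac{\kappa_j(\theta)}{\theta}\Bigr\}
\end{equation}
under two conditions.
\begin{itemize}
\item[(B1)] With the classes listed in an order of descent, there are $0<\phi_1\le\phi_2\le\cdots<\infty$ with $\kappa_i(\phi_i)<\infty$.
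\item[(B2)] The entries of $m(\theta)$ leading from $\cC_i$ to another class $\cC_j$ are finite whenever $\kappa_j(\theta)<\infty$ and $\kappa_i$ is finite somewhere in $[0,\theta]$.
\end{itemize}
(Under (B1), allowing infinite exponents does not change \eqref{pair}.) That paper weakens (B2) in several ways, always with the same limit. It also gives an upper bound that may exceed $\Gamma_0$, and leaves unresolved in general whether this bound is attained. The purpose here is to find the speed when the births between classes do matter.

A \emph{link} is a pair $e=(\upsilon,\tau)$ of types in different classes with $m_{\upsilon\tau}\not\equiv0$. Let $Y_e$ have the law of $Z_\tau$ under $\PP_\upsilon$. A \emph{route} is a sequence of links $e_i=(\upsilon_i,\tau_{i+1})$, $1\le i<K$, such that, with $\tau_1=\nu$ and $\upsilon_K=\sigma$, the types $\tau_i$ and $\upsilon_i$ share a class for each $i$. There are finitely many routes, and each particle of type $\sigma$ descends along exactly one. When a route is under discussion its classes are numbered $1,\dots,K$. Define
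\[
\|Y\|_\theta=\Bigl(\int e^{\theta z}Y(dz)\Bigr)^{1/\theta},\qquad
\|Y\|_\infty=\sup\{e^z: z\text{ a point of }Y\},
\]
both being zero for an empty family, and
\begin{equation}\label{Ldef}
\cL_e=\{(\varphi,\theta):0<\varphi\le\theta\le\infty,\ \EE\|Y_e\|_\theta^{\varphi}<\infty\}.
\end{equation}
For $\varphi=\infty$ the moment condition means that $\|Y_e\|_\infty$ is essentially bounded.

\begin{definition}
A vector $(\theta_1,\dots,\theta_K)$ is \emph{admissible} for a route if $\kappa_i(\theta_i)/\theta_i<\infty$ for all $i$ and $(\theta_i,\theta_{i+1})\in\cL_{e_i}$ for $i<K$. It is \emph{weakly} admissible if this holds with $\cL_{e_i}$ replaced by its closure in $(0,\infty]^2$, and \emph{strictly} admissible if it holds with $\cL_{e_i}$ replaced by its interior in the plane. A route is \emph{borderline} if it has a weakly admissible vector but no strictly admissible one.
\end{definition}

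With $\inf\varnothing=\infty$, let
\begin{equation}\label{Gdef}
\Gamma=\max_{\text{routes}}\ \inf\Bigl\{\max_i\frac{\kappa_i(\theta_i)}{\theta_i}:(\theta_1,\dots,\theta_K)\text{ admissible}\Bigr\}.
\end{equation}
The tails of a link are described by
\[
c_e(u,y)=-\log\PP\bigl(Y_e[u,\infty)\ge e^y\bigr),\qquad u\in\R,\ y\ge0,
\]
which is nondecreasing in both variables. Call $e$ \emph{regular} if, for every $y\ge0$ and a dense set of $u$, the ratio $c_e(tu,ty)/t$ has a limit in $[0,\infty]$ as $t\to\infty$. For example, a link with boundedly many children is regular when $u^{-1}\log\PP(Y_e[u,\infty)\ge1)$ has a limit as $u\to\infty$.

\begin{theorem}\label{main}
\textup{(i)} There are constants $\Glo$ and $\Gup$ such that
\[
\liminf_n\frac{\B n}{n}=\Glo\quad\text{and}\quad\limsup_n\frac{\B n}{n}=\Gup\qquad\text{a.s. on }\Surv ,
\]
and $\Gamma_0\le\Glo\le\Gup\le\Gamma$.

\textup{(ii)} Suppose no route is borderline. If every link is regular, then
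\[
\frac{\B n}{n}\to\Gamma\qquad\text{a.s. on }\Surv .
\]
If each route has at most one irregular link, then $\Gup=\Gamma$.

\textup{(iii)} A process with finite means has no borderline route.
\end{theorem}

Conditions (B1) and (B2) imply $\Gamma=\Gamma_0$, so part (i) contains the theorem of Biggins (2012). It also shows that \eqref{pair} is always a lower bound. When links are irregular there may be no speed. Theorem \ref{general} below then identifies $\Glo$ and $\Gup$, along with the growth of $Z^{(n)}_\sigma[na,\infty)$.

Fractional moments appear for the following reason. Many children placed far to the right by one rare family weigh heavily in the intensity measure, but they are absent until there are enough parents for that family to occur. Once it occurs, its size is available to the next class. Hence two features of \eqref{pair} are lost in general: the speed is not determined by $m$, and it cannot be computed from pairs of classes. Example \ref{cluster} shows both. It also shows that Theorem 13.1 of Biggins (2012), which asserts that the upper bound there is attained when the intensity of the link has a regular tail, needs a further hypothesis. Corollary \ref{poisson} shows that, for Poisson links, that bound is the upper speed whenever it is finite.

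The study of reducible models was prompted by the anomalous speeds of Weinberger, Lewis and Li (2007). Finer results for two-type branching Brownian motion, where a change of type involves no displacement, are due to Belloum and Mallein (2021) and Ma and Ren (2023). Superlinear growth under heavy tails is studied by Bhattacharya et al.\ (2019) and, in the reducible case, by Kowalski (2025). Several ingredients below are borrowed. The division into routes is from Biggins (2012), and embedded Galton--Watson processes are used as in Biggins (1976, 2012). Optimizing over paths along which the expected number of particles never falls below one is familiar from Biggins (2010), Mallein (2015) and Belloum and Mallein (2021). Moments of order less than one are a standard tool for multiplicative cascades, as in Kahane and Peyri\`ere (1976).

Section \ref{results} states the remaining results. Sections \ref{prelim}--\ref{simplify} contain the proofs, and Section \ref{examples} the examples.

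\section{Results for irregular links}\label{results}

For a nontrivial class let
\[
R_i=\{(v,g)\in\R^2: g+\theta v\le\kappa_i(\theta)\text{ for all }\theta\ge0\}.
\]
This is a convex set, to be thought of as the possible pairs of a velocity and a growth rate.

\begin{definition}
A \emph{plan} consists of a route, times $t_i\ge0$ and pairs $(v_i,g_i)\in R_i$ for its classes, and pairs $(u_i,y_i)\in\R\times[0,\infty)$ for its links. A trivial class has $t_i=0$ and needs no pair. With $c_i=c_{e_i}(u_i,y_i)$ for $i<K$ and $c_K=0$, the \emph{levels} of the plan are
\[
p_1=0,\qquad q_i=p_i+t_ig_i,\qquad h_i=q_i-c_i,\qquad p_{i+1}=h_i+y_i ,
\]
and it is required that $h_i\ge0$ for every $i$. The plan has \emph{duration} $\sum t_i$, \emph{displacement} $\sum t_iv_i+\sum u_i$ and \emph{yield} $h_K$. Its \emph{height} is its largest level.
\end{definition}

Informally, $e^{p_i}$ particles enter class $i$ and produce $e^{q_i}$ suitably placed descendants, of which $e^{h_i}$ have the prescribed linking family. Let $b(t)$ be the supremum of the displacements of plans of duration $t$. Let $N(t,x)$ be the supremum of the yields of plans of duration $t$ and displacement at least $x$. Here $\sup\varnothing=-\infty$. Call the process \emph{tame} if, for each real $a$, there is an $L$ such that every plan of duration $t\ge1$ and displacement at least $at$ has height at most $Lt$.

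\begin{theorem}\label{general}
Suppose the process is tame and each $\kappa_i(\theta)<\infty$ for some $\theta>0$. There is a constant $C$ such that, for $a\in\R$ and $0<\varepsilon<1$, almost surely on $\Surv$ and for all large $n$,
\begin{equation}\label{sandwich}
N\bigl((1-\varepsilon)n,(a+C\varepsilon)n\bigr)\le\log Z^{(n)}_\sigma[na,\infty)\le N\bigl((1+\varepsilon)n,(a-C\varepsilon)n\bigr).
\end{equation}
For each $a$ outside a countable set, the lower and upper limits of $n^{-1}\log Z^{(n)}_\sigma[na,\infty)$ are, almost surely on $\Surv$, those of $N(t,ta)/t$. Furthermore
\begin{equation}\label{speeds}
\Glo=\liminf_{t\to\infty}\frac{b(t)}t,\qquad \Gup=\limsup_{t\to\infty}\frac{b(t)}t .
\end{equation}
\end{theorem}

\begin{corollary}\label{criterion}
Suppose that the process has finite means, or that every route has a strictly admissible vector. Then the process is tame and \eqref{speeds} holds. In particular, $\B n/n$ has an almost sure limit on $\Surv$ if and only if $b(t)/t$ has a limit.
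\end{corollary}

For many natural links the upper speed has a simple form. Say that $e$ has \emph{product form} if
\[
\cL_e=\{(\varphi,\theta):\varphi\le\theta,\ \varphi\in P_e,\ \theta\in Q_e\}
\]
for an initial segment $P_e$ and a final segment $Q_e$ of $(0,\infty]$. Links with boundedly many children have this form, as do Poisson links with locally finite intensity; see Section \ref{simplify}.

\begin{theorem}\label{product}
If all links have product form and $\Gamma<\infty$, then
\begin{equation}\label{prodform}
\Gup=\Gamma=\max\Bigl\{\Gamma_0,\ \max_{i,e}\inf_{\varphi\in P_e}\frac{\kappa_i(\varphi)}{\varphi},\ \max_{e,j}\inf_{\theta\in Q_e}\frac{\kappa_j(\theta)}{\theta}\Bigr\},
\end{equation}
where class $i$ comes before $e$, and class $j$ after $e$, on some route.
\end{theorem}

Define $\Gamma_1$ by \eqref{Gdef}, but using finite exponents $\theta_1\le\dots\le\theta_K$ and replacing the condition at $e_i$ by the requirement that $m_{e_i}$ be finite somewhere in $[\theta_i,\theta_{i+1}]$. When finite, $\Gamma_1$ is the upper bound in Theorems 2.7 and 2.9 of Biggins (2012), maximized over routes. The next result gives the weakest condition on the intensities that can replace (B2) when that bound is finite.

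\begin{corollary}\label{poisson}
Suppose $\Gamma_1<\infty$. Then $\Gamma\le\Gamma_1$, and $\Gup=\Gamma_1$ if the links are Poisson processes. Thus every process with the given intensity measures has speed $\Gamma_0$ if and only if $\Gamma_1=\Gamma_0$.
\end{corollary}

In the simplest setting, the criterion in Corollary \ref{criterion} says that regularity is necessary as soon as the link matters.

\begin{proposition}\label{two}
Consider a two-type process with finite means, $\Gamma_0<\infty$ and a link $e$ with boundedly many children. Suppose $\psi=\liminf_{u\to\infty}c_e(u,0)/u$ lies in $(0,\infty)$. Then
\[
\Gup=\Gamma=\max\Bigl\{\Gamma_0,\inf_{0<\varphi<\psi}\kappa_1(\varphi)/\varphi\Bigr\},
\]
and $\Glo=\Gup$ if and only if $\Gamma=\Gamma_0$ or $c_e(u,0)/u\to\psi$.
\end{proposition}

For some processes with infinite means the results give only bounds: those with a borderline route or irregular links, when Theorem \ref{general} does not apply. Example \ref{border} shows that some exception is unavoidable. There \eqref{Gdef} is wrong for a regular link, and the functions $\kappa_i$ and $c_e$ together fail to determine even whether the upper speed is finite.

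\section{Preliminaries}\label{prelim}

It is convenient to work with $s=1/\theta\in[0,\infty)$. Put $k_i(s)=s\kappa_i(1/s)$ and $k_i(0)=U_i$. A subset of $\R^2$ is \emph{down-closed} if it is preserved by decreasing either coordinate.

Enumerate each family measurably. The \emph{$M$-truncation} keeps those of the first $M$ children whose displacement lies in $[-M,M]$. Quantities belonging to it carry a subscript $M$, which is always large enough for every possible parent--child pair of types to remain possible. Each $\kappa_{i,M}$ of a nontrivial class is finite, continuous and convex on $[0,\infty)$; see Lemma 4.3 of Biggins (2012). As $M\to\infty$, $\kappa_{i,M}\uparrow\kappa_i$ and $U_{i,M}\uparrow U_i$. Let
\[
R_i^\circ=\bigcup_M\operatorname{int}R_{i,M},
\]
an open, convex, down-closed subset of $R_i$.

\begin{lemma}\label{class}
Let $\cC_i$ be nontrivial and $\tau,\upsilon\in\cC_i$.
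\begin{itemize}
\item[(i)] For $s\ge0$, $k_i(s)=\sup\{v+sg:(v,g)\in R_i^\circ\}$. In particular $k_i$ is convex and lower semicontinuous.
\item[(ii)] If $\kappa_i(\phi)<\infty$ for some $\phi>0$, then $R_i^\circ=\operatorname{int}R_i$.
\item[(iii)] If $(v,g)\in R_i^\circ$, then $\EE_\tau Z^{(r)}_\tau[rv,\infty)>e^{rg}$ in the $M$-truncation, for some $r\ge1$ and $M$.
\item[(iv)] There are $d\ge1$, $T$ and $\alpha>0$ with $\PP_\upsilon(Z^{(d)}_\tau[-T,\infty)\ge1)\ge\alpha$. Moreover, if $e^j\le\EE_\tau Z^{(n)}_\upsilon[x,\infty)$, then $(n+d)^{-1}(x-T,\,j+\log\alpha)\in R_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Convex duality gives $\sup\{g+\theta v:(v,g)\in R_{i,M}\}=\kappa_{i,M}(\theta)$ for $\theta\ge0$, and $\sup\{v:(v,g)\in R_{i,M}\}=\lim_{\theta\to\infty}\kappa_{i,M}(\theta)/\theta$. This limit is $U_{i,M}$. Indeed, removing cycles shows that $n$ steps within the class have displacement at most $nU_{i,M}+O(1)$, and repeating the best cycle gives the reverse inequality. Letting $M\to\infty$ proves (i), and also that $g+\theta v$ has supremum $\kappa_i(\theta)$ on $R_i^\circ$ for all $\theta\ge0$.

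If (ii) failed, a point of $R_i$ would lie outside the closure of $R_i^\circ$. A linear functional would separate it strictly from $R_i^\circ$, and would have nonnegative coefficients because $R_i^\circ$ is down-closed. Adding a small multiple of $g+\phi v$ preserves the separation and makes the coefficient of $g$ positive. This contradicts the definition of $R_i$.

For (iii), let $\kappa^*(v)=\sup_{\theta\ge0}\{\theta v-\kappa_{i,M}(\theta)\}$. By Propositions 2.1 and 5.8 of Biggins (2012), in the $M$-truncation $r^{-1}\log\EE_\tau Z^{(r)}_\tau[rv,\infty)\to-\kappa^*(v)$ as $r\to\infty$ through multiples of the period, for $v$ interior to $\{\kappa^*<\infty\}$. An interior point of $R_{i,M}$ has such a $v$ and has $g<-\kappa^*(v)$.

The first claim in (iv) is irreducibility. For the second, and any $\theta\ge0$,
\[
\alpha e^j\le\EE_\tau Z^{(n+d)}_\tau[x-T,\infty)\le e^{-\theta(x-T)}\bigl(m(\theta)^{n+d}\bigr)_{\tau\tau}\le e^{(n+d)\kappa_i(\theta)-\theta(x-T)},
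\]
since a diagonal entry of a nonnegative matrix is at most its spectral radius.
\end{proof}

\begin{lemma}\label{start}
There is a pair $(v_0,g_0)\in R_1^\circ$ with $g_0>0$ such that, almost surely on $\Surv$, $Z^{(n)}_\nu[nv_0,\infty)\ge e^{ng_0}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $M$ with $\kappa_{1,M}(0)>0$, and put $v_0=-M-1$ and $g_0=\kappa_{1,M}(0)/2$. This pair is in $R_1^\circ$, because $\kappa_{1,M}(\theta)\ge2g_0-M\theta$. The truncated class is a primitive, supercritical Galton--Watson process with bounded families. By Kesten and Stigum (1966), for any initial type in $\cC_1$, its number of type $\nu$ particles in generation $n$, divided by $e^{2ng_0}$, has a positive limit with positive probability. By L\'evy's zero--one law, almost surely on $\Surv$ some particle founds such a population. Its $n$th generation lies within $nM$ of the founder.
\end{proof}

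To \emph{pad} a plan by $d\ge0$ is to add time $d$ at the pair $(v_0,g_0)$ in class 1, replacing $(v_1,g_1)$ by the time-weighted average. This adds $d$ to the duration, $v_0d$ to the displacement and $g_0d$ to every level except $p_1$. Hence
\begin{equation}\label{pad}
N(t+d,x+v_0d)\ge N(t,x)+g_0d .
\end{equation}

For a link $e$, let $\xi(s)=\log\|Y_e\|_{1/s}$ and
\[
A_e=\{(r,s):(1/r,1/s)\in\cL_e\},\qquad J_e(u,y)=\liminf_{t\to\infty}c_e(tu,ty)/t .
\]
Thus, for $r>0$, $(r,s)\in A_e$ means that $r\ge s\ge0$ and $\EE e^{\xi(s)/r}<\infty$. The last part of the next lemma converts the divergence of a fractional moment into a family that a plan can use.

\begin{lemma}\label{link}
\begin{itemize}
\item[(i)] $A_e$ is convex, and is preserved by increasing $r$ or decreasing $s\ge0$.
\item[(ii)] If $(r,s)\in A_e$ and $r>0$, then $u+sy\le r\,c_e(u,y)+C$ for a constant $C$.
\item[(iii)] Suppose $r\ge s\ge0$, and $u+sy\le rc$ whenever $J_e(u,y)<c<\infty$. Then $(r,s)$ is in the closure $\bar A_e$.
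\end{itemize}
\end{lemma}

\begin{proof}
If $z_j$ are the points of $Y_e$, then $\xi(s)$ is the supremum of $\sum w_j(z_j-s\log w_j)$ over finitely supported probability vectors $w$. So $\xi$ is convex and nondecreasing, and H\"older's inequality gives (i). Part (ii) is Markov's inequality, since $Y_e[u,\infty)\ge e^y$ implies $\xi(s)\ge u+sy$.

For (iii), fix $r'>r$. If $s=0$, the hypothesis gives $J_e(1,0)>1/r'$, and so $\EE e^{\xi(0)/r'}<\infty$, which suffices. If $s>0$, fix $0<s'<s''<s$ and $r<r''<r'$. It is enough to show that $(r',s')\in A_e$. On the cone $H=\{(u,y):y\ge0,\ u+s''y\ge0\}$, the function $u+sy$ is at least a positive multiple of the norm. We claim that
\begin{equation}\label{cone}
c_e(u,y)\ge(u+sy)/r''\quad\text{on $H$, outside a bounded set.}
\end{equation}
Otherwise \eqref{cone} fails along an unbounded sequence whose directions converge to a unit vector $(u,y)\in H$. By monotonicity, $J_e(u-\eta,(y-\eta)^+)\le(u+sy)/r''$ for every $\eta>0$. Applying the hypothesis and letting $\eta\downarrow0$ gives $u+sy\le(r/r'')(u+sy)$, which is impossible.

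Now
\[
e^{\xi(s')/s'}\le C\sum_{j\in\mathbb Z}\sum_{l\ge0}e^{(j+s'l)/s'}\,I\bigl(Y_e[j,\infty)\ge e^l\bigr).
\]
The terms with $(j,l)\notin H$ total at most $C\sum_le^{l(1-s''/s')}<\infty$. Raise the inequality to the power $s'/r'<1$, use subadditivity, and take expectations:
\[
\EE e^{\xi(s')/r'}\le C+C\sum_{(j,l)\in H}\exp\{(j+sl)/r'-c_e(j,l)\}.
\]
This is finite by \eqref{cone}.
\end{proof}

\begin{proposition}\label{const}
The lower and upper limits of $\B n/n$ are almost surely constant on $\Surv$.
\end{proposition}

\begin{proof}
Let $\beta_n=\sup\{x\in\R:\PP_\nu(\B n\ge x)\ge n^{-2}\}$. By Borel--Cantelli, $\B n\le\beta_n$ eventually. Put $j=\lfloor\sqrt n\rfloor$. On $\Surv$, for large $n$, Lemma \ref{start} supplies $e^{jg_0}$ particles of type $\nu$ in $[jv_0,\infty)$ in generation $j$. Their descendants are independent and $\sum_n\exp(-n^{-2}e^{jg_0})<\infty$, so eventually
\[
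\B n\ge jv_0+\min\{\beta_{n-j}-1,n^2\}.
\]
Since $n-j\sim n$ and $n-j$ takes every large integer value, the two limits are those of $\beta_n/n$.
\end{proof}

\section{Lower bounds on numbers}\label{lower}

The first result says that plans can be carried out.

\begin{proposition}\label{realize}
Fix $\varepsilon>0$ and finite sets $F_i\subset R_i^\circ$. For each $n$ in some set of integers, let a plan be given with $(v_i,g_i)\in F_i$, duration $t\le(1-\varepsilon)n$, displacement $x$ and yield $h$. There is a constant $D$ such that, almost surely on $\Surv$, for all large $n$ in the set,
\[
\log Z^{(n)}_\sigma[x+v_0(n-t)-D,\infty)\ge h+1 .
\]
\end{proposition}

\begin{proof}
Starting from a finite group of particles of type $\nu$ in one generation, apply the following steps for $i=1,\dots,K$. Steps (a) and (b) are omitted for trivial classes, and (c) for $i=K$.

(a) Take $r$ and $M$ from Lemma \ref{class}(iii) for $(v_i,g_i)$ and $\tau_i$. Regard as the offspring of a type $\tau_i$ particle its descendants of that type, $r$ generations later in the $M$-truncation, that are displaced by at least $rv_i$. This defines a Galton--Watson process with bounded families and mean $\mu>e^{rg_i}$. Run it for $j=\lfloor t_i/r\rfloor$ generations.

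(b) Use Lemma \ref{class}(iv) to pass from $\tau_i$ to $\upsilon_i$ in a fixed number of generations, with displacement at least $-T$. Keep one descendant of each particle that succeeds.

(c) From each particle with at least $e^{y_i}$ children of type $\tau_{i+1}$ displaced by at least $u_i$, keep $\lceil e^{y_i}\rceil$ such children.

The steps take a deterministic number $n'=t+O(1)$ of generations and give displacement at least $x-O(1)$. Begin them in generation $n_0=n-n'$, which exceeds $\varepsilon n/2$ for large $n$. Condition on the process up to that generation, on the event that $Z^{(n_0)}_\nu[n_0v_0,\infty)\ge e^{n_0g_0}$, and take $\lceil e^{n_0g_0}\rceil$ of these particles as the first group.

Say that a step fails if it produces less than half its conditional mean. In (a), with $G$ ancestors, the variance divided by the squared mean is at most $CG^{-1}\sum_{l<j}\mu^{-l}$, which is at most $Cn/\min\{G,G\mu^j\}$. In (b) and (c) the number of successes is binomial. Until a step fails, each group size and each of these means is at least $\delta e^{n_0g_0}$ times the exponential of the corresponding level, for a constant $\delta>0$. The levels are nonnegative, so Chebyshev's inequality bounds the probability of any failure by $Cne^{-n_0g_0}$. This is summable. If no step fails, the last group has at least $\delta e^{n_0g_0+h}$ members. Borel--Cantelli and Lemma \ref{start} finish the proof.
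\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{sandwich}]
Take $C=|v_0|+1$. For each $n$ for which the left side of \eqref{sandwich} is not $-\infty$, choose a plan whose yield is within 1 of it. By tameness this is possible, and the heights are $O(n)$.

For each nontrivial class fix $w_i\in R_i^\circ$ and $\rho>0$ with $w_i+(\rho,\rho)\in R_i$. Add time $\eta n$ at $w_i$ in each such class, and pad by $\varepsilon n/2$. For small $\eta>0$, no level decreases, the duration is at most $(1-\varepsilon/4)n$, and the displacement falls by at most $(|v_0|+1)\varepsilon n/2$.

Each new pair $w$ satisfies $w+(\rho\eta,\rho\eta)\in R_i$. Its second coordinate is bounded uniformly in $n$, because the heights are $O(n)$ and the new times are at least $\eta n$. Its first coordinate is then bounded above, because $\kappa_i$ is finite at some positive argument. Round both coordinates up to the grid of mesh $\rho\eta/2$. By Lemma \ref{class}(ii), the results lie in $R_i^\circ$. Only finitely many second coordinates occur, and for each of them we may use the largest first coordinate that occurs. These changes do not decrease any level or the displacement. Proposition \ref{realize} now applies, and loses at most a further $|v_0|\varepsilon n/2+D$ in displacement.
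\end{proof}

For a route $\ell$ and a set $E$ of its links, let
\[
\Gamma_{\ell,E}=\inf\Bigl\{\max_ik_i(s_i): s_1\ge\dots\ge s_K\ge0,\ (s_i,s_{i+1})\in\bar A_{e_i}\text{ for }e_i\in E\Bigr\}.
\]
The next result needs neither tameness nor any moment condition.

\begin{proposition}\label{dual}
If every link in $E$ is regular, then $\Glo\ge\Gamma_{\ell,E}$. If at most one is irregular, then $\Gup\ge\Gamma_{\ell,E}$.
\end{proposition}

\begin{proof}
Define an \emph{ideal plan} on $\ell$ like a plan, with two changes. The pairs $(v_i,g_i)$ lie in $R_i^\circ$. Each triple $(u_i,y_i,c_i)$ is either $(0,0,0)$ or, when $e_i\in E$, any triple with $J_{e_i}(u_i,y_i)<c_i<\infty$. Fix a real $a<\Gamma_{\ell,E}$, and call the displacement minus $a$ times the duration the \emph{gain}. We show first that some ideal plan has positive gain.

Suppose not. For $h\ge0$, let $V_i(h)$ be the supremum of the gains of ideal plans for classes $i,\dots,K$ that start from the level $p_i=h$. Doing nothing is allowed, so $V_i\ge V_{i+1}\ge0$. Ideal plans can be scaled, so $V_i(h)=s_ih$ for $h>0$, where $s_1\ge\dots\ge s_K\ge0$. Since $R_i^\circ$ is convex,
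\begin{equation}\label{dp}
V_i(h)\ge t(v-a)+V_i(h+tg)\qquad\text{if }(v,g)\in R_i^\circ,\ t\ge0,\ h+tg\ge0 .
\end{equation}
With $i=1$, $h=0$, $t=1$ and the pair $(v_0,g_0)$, this gives $0\ge v_0-a+s_1g_0$. Hence all the $s_i$ are finite. With $h=1$ and $t$ small, \eqref{dp} gives $v+s_ig\le a$, so $k_i(s_i)\le a$ by Lemma \ref{class}(i). If $e_i\in E$ and $J_{e_i}(u,y)<c<\infty$, using this triple at once gives
\[
s_ic=V_i(c)\ge u+V_{i+1}(y)\ge u+s_{i+1}y .
\]
By Lemma \ref{link}(iii), $(s_i,s_{i+1})\in\bar A_{e_i}$. Thus $\Gamma_{\ell,E}\le a$, a contradiction.

Take an ideal plan with positive gain. Pad it slightly, so that its duration $t$ and all its $h_i$ are positive. At each regular link with a nonzero triple, decrease $u_i$ slightly so that $c_{e_i}(\lambda u_i,\lambda y_i)/\lambda$ converges; the limit is less than $c_i$. Now multiply all $t_i,u_i,y_i$ by $\lambda$, and replace each zero triple by a fixed pair $(u,0)$ with $c_{e_i}(u,0)<\infty$. This gives a plan of duration $\lambda t$ and displacement at least $a\lambda t$, whose pairs $(v_i,g_i)$ do not depend on $\lambda$. It does so for all large $\lambda$ if every link in $E$ is regular, and for an unbounded set of $\lambda$ if one is irregular. Apply Proposition \ref{realize} with $n=\lceil\lambda t/(1-\varepsilon)\rceil$ to get
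\[
\B n\ge\bigl(a(1-\varepsilon)+v_0\varepsilon\bigr)n-O(1)
\]
for all large $n$, or for infinitely many $n$, respectively. Let $\varepsilon\downarrow0$ and $a\uparrow\Gamma_{\ell,E}$.
\end{proof}

\section{Upper bounds on numbers}\label{upper}

\begin{proposition}\label{fracupper}
$\Gup\le\Gamma$.
\end{proposition}

\begin{proof}
Fix a route, an admissible vector with reciprocals $s_i$, and $a>\max_ik_i(s_i)$. For an ancestor of type $\tau_i$ at the origin, let $S_i$ be the supremum of $z-na$ over its type $\sigma$ descendants along the rest of the route, where $z$ is position and $n$ is generation. For $i<K$, define $S_i'$ in the same way for an ancestor of type $\upsilon_i$, using only its children of type $\tau_{i+1}$ and their descendants. Put $S_K'=0$. Call a variable $S$ \emph{$s$-good} if $\EE e^{S/s}<\infty$ or, for $s=0$, if it is essentially bounded above. We show by backward induction that $S'_i$ and $S_i$ are $s_i$-good.

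Suppose $S_i'$ is $s_i$-good. For a trivial class, $S_i=S_i'$. For a nontrivial class with $\theta=1/s_i<\infty$,
\[
\EE e^{\theta S_i}\le\sum_{n\ge0}e^{-n\theta a}\bigl(m(\theta)^n\bigr)_{\tau_i\upsilon_i}\,\EE e^{\theta S_i'}<\infty,
\]
because $\kappa_i(\theta)<\theta a$. If $s_i=0$, use instead that $n$ steps in the class have displacement at most $nU_i+O(1)$, with $U_i<a$.

Suppose $S_{i+1}$ is $s_{i+1}$-good, and let $\xi$ belong to the link $e_i$. If $s_{i+1}=0$, then $S_i'\le\xi(0)+C$, which is $s_i$-good by admissibility. Otherwise, bounding a supremum by a sum gives
\[
\EE\bigl[e^{S_i'/s_{i+1}}\mid Y_{e_i}\bigr]\le Ce^{\xi(s_{i+1})/s_{i+1}} .
\]
As $s_{i+1}/s_i\le1$, the conditional Jensen inequality yields $\EE e^{S_i'/s_i}\le C\,\EE e^{\xi(s_{i+1})/s_i}<\infty$.

Hence $S_1<\infty$ almost surely, and the particles of generation $n$ on this route lie in $(-\infty,na+S_1]$.
\end{proof}

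For the upper bound in \eqref{sandwich}, particles are classified by how unlikely each part of their ancestry is. Their displacements, which may be far larger than $n$, do not need to be discretized.

\begin{proof}[Proof of the upper bound in \eqref{sandwich}]
Fix a route and let $\mu_i^n=\EE_{\tau_i}Z^{(n)}_{\upsilon_i}$. This measure is finite on right half-lines, by the assumption on $\kappa_i$. Also $Y_e[u,\infty)<\infty$ almost surely for every link. Otherwise $c_e(u,y)$ would be bounded in $y$, giving plans of fixed duration and displacement with unbounded heights.

Consider a particle of type $\sigma$ on this route, in generation $n$ and at position $z$. Suppose its ancestry makes $n_i$ steps within class $i$, with total displacement $x_i$, and crosses $e_i$ with displacement $u_i$ as a member of the family $Y_i$. Put
\[
j_i=\lceil\log\mu_i^{n_i}[x_i,\infty)\rceil,\qquad y_i=\lfloor\log Y_i[u_i,\infty)\rfloor,\qquad l_i=\lfloor c_{e_i}(u_i,y_i)\rfloor,
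\]
with $y_K=l_K=0$. Taking increasing unions over $x$ and over $u$ shows that
\begin{equation}\label{mono}
\begin{gathered}
\mu_i^{n_i}\{x:\mu_i^{n_i}[x,\infty)\le e^j\}\le e^j,\\
\PP\bigl(Y_e[u,\infty)\ge e^y\text{ for some $u$ with }c_e(u,y)\ge l\bigr)\le e^{-l}.
\end{gathered}
\end{equation}
In particular, almost surely $j_i,y_i,l_i$ are finite for every such particle. Call $\pi_i=(n_k,j_k,y_k,l_k)_{k\le i}\in\mathbb Z^{4i}$ a \emph{profile}. Let $|\pi_i|$ be 2 plus the largest modulus of its entries, and let
\[
\tilde h_i=\sum_{k\le i}(j_k-l_k)+\sum_{k<i}y_k .
\]
Let $W(\pi_i)$ count the type $\upsilon_i$ particles whose ancestry matches $\pi_i$ and which, if $i<K$, have a child across $e_i$ with the values $(y_i,l_i)$. A family has fewer than $e^{y+1}$ members with a given value $y$. So \eqref{mono} and the branching property give $\EE W(\pi_i)\le e^{\tilde h_i+K}$. Since $\sum_{\pi_i}|\pi_i|^{-5K}<\infty$, the variable
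\[
\Xi=\sum_{i\le K}\sum_{\pi_i}W(\pi_i)\,e^{-\tilde h_i}|\pi_i|^{-5K}
\]
has finite mean. Return to the chosen particle, write $\pi=\pi_K$, and put $\Delta=\log^+\Xi+5K\log|\pi|$. Its profiles have $W(\pi_i)\ge1$, so
\[
\tilde h_i\ge-\Delta\quad\text{for all }i,\qquad \tilde h_K\ge\log W(\pi)-\Delta .
\]

For a nontrivial class, use the constants of Lemma \ref{class}(iv) to set
\[
t_i=n_i+d,\qquad t_iv_i=x_i-T,\qquad t_ig_i=j_i-1+\log\alpha,
\]
so that $(v_i,g_i)\in R_i$. A trivial class has $n_i=x_i=j_i=0$. Together with the pairs $(u_i,y_i)$, these choices give $h_i=\tilde h_i+O(1)$. Padding by a suitable constant multiple of $\Delta$ therefore produces a plan with duration $t$ satisfying $\max\{n,\Delta\}\le t\le n+O(\Delta)$, displacement $z+O(\Delta)$ and yield at least $\log W(\pi)$. Its height is at least $|\pi|-n-O(\Delta)$, because $l_i\le q_i$, $y_i\le p_{i+1}$ and $j_i=q_i-p_i+O(\Delta)$.

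If $z\ge na$, the displacement is at least a constant multiple of $t$, so tameness gives
\[
|\pi|=O\bigl(n+\log^+\Xi+\log|\pi|\bigr).
\]
Almost surely, for large $n$, all these particles thus have $|\pi|=O(n)$ and $\Delta=O(\log n)$. The number of their profiles, over all routes, is polynomial in $n$. If $Z^{(n)}_\sigma[na,\infty)>0$, one of them consequently gives a plan with duration $n+O(\log n)$, displacement at least $na-O(\log n)$ and yield at least $\log Z^{(n)}_\sigma[na,\infty)-O(\log n)$. Padding it to duration $(1+\varepsilon)n$ gives the bound with $C=|v_0|+1$.
\end{proof}

\section{Matching the lower and upper bounds}\label{match}

\begin{proof}[Proof of Theorem \ref{general}]
It remains to deduce the limits from \eqref{sandwich}. Let $f(a)=\limsup_tN(t,ta)/t$, which is nonincreasing. By \eqref{pad}, restricting $t$ to an arithmetic progression can be compensated by an arbitrarily small change in $a$. Letting $\varepsilon\downarrow0$ in \eqref{sandwich} therefore shows that, almost surely on $\Surv$,
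\[
f(a+)\le\limsup_n n^{-1}\log Z^{(n)}_\sigma[na,\infty)\le f(a-).
\]
The two ends agree outside a countable set. The middle term is nonnegative if $[na,\infty)$ is occupied infinitely often, and is $-\infty$ otherwise. Hence $\Gup=\sup\{a:f(a)\ge0\}=\limsup b(t)/t$. The same argument applies to lower limits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
With finite means, $q_i\le p_i+t_i\kappa_i(0)$ for nontrivial classes, and Markov's inequality gives $p_{i+1}\le q_i+\log m_{e_i}(0)$. So the process is tame. If some $\kappa_i$ is infinite throughout $(0,\infty)$, then $U_i=\infty$, since $\kappa_i(0)<\infty$. In that case $\Glo=\infty$, by Proposition \ref{dual} with $E=\varnothing$. Also $R_i=\R\times(-\infty,\kappa_i(0)]$, so $b(t)=\infty$ for large $t$, and \eqref{speeds} holds. Otherwise Theorem \ref{general} applies.

Suppose instead that $(1/s_i)$ is strictly admissible for a route. All the $s_i$ are positive, so each $\kappa_i$ is less than $\infty$ at a positive argument. Choose $\delta>0$ with $(s_i-\delta,s_{i+1}+\delta)\in A_{e_i}$ for all $i<K$. For any plan on the route, the definition of $R_i$, Lemma \ref{link}(ii) and $h_i\ge0$ give
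\[
t_iv_i\le t_ik_i(s_i)+s_i(p_i-q_i),\qquad u_i\le(s_i-\delta)q_i-(s_{i+1}+\delta)p_{i+1}+C,
\]
where $t_ik_i(s_i)=0$ for a trivial class. Summing, the displacement is at most
\[
t\max_ik_i(s_i)+KC-\delta\sum_{i<K}(q_i+p_{i+1})-s_Kq_K .
\]
This proves tameness, and Theorem \ref{general} applies.
\end{proof}

Two elementary facts will be used repeatedly. First, if $k_i(s_i^0)<\infty$, convexity gives
\begin{equation}\label{move}
\limsup_{\lambda\downarrow0}k_i\bigl((1-\lambda)s_i+\lambda s_i^0\bigr)\le k_i(s_i).
\end{equation}
The second concerns initial and final segments of $[0,\infty)$.

\begin{lemma}\label{helly}
Attach to each $i\in\{1,\dots,K\}$ a finite, nonempty collection of initial segments and a finite, nonempty collection of final segments. Suppose that, whenever $i\le j$, each initial segment at $i$ meets each final segment at $j$. Then there are $s_1\ge\dots\ge s_K$ with $s_i$ in every segment at $i$.
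\end{lemma}

\begin{proof}
For each such pair of segments choose a common point. For a final segment $F$ at $j$, let $x_F$ be the least point chosen for it. Then $x_F$ is in $F$ and in every initial segment at an index $i\le j$. Let $s_i$ be the largest $x_F$ over final segments $F$ at indices $j\ge i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), by Propositions \ref{const}, \ref{dual} and \ref{fracupper}, it is enough to check that
\begin{equation}\label{G0}
\max_\ell\Gamma_{\ell,\varnothing}=\Gamma_0 .
\end{equation}
Every pair $i\Rightarrow j$ lies on a route, so the left side is at least $\Gamma_0$. If $a>\Gamma_0$, attach to each class of a route the initial and final segments generated by the nonempty interval $\{k_i\le a\}$, whose intersection is that interval. The hypothesis of Lemma \ref{helly} follows from \eqref{pair}, so $\Gamma_{\ell,\varnothing}\le a$.

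For (ii), take $E$ to be all the links of $\ell$. By Proposition \ref{dual}, it suffices to show that $\Gamma_{\ell,E}$ equals the infimum in \eqref{Gdef} for $\ell$. If there is no weakly admissible vector, both are infinite. Otherwise there is a strictly admissible one, with reciprocals $s_i^0$. Let $s_i$ be the reciprocals of any weakly admissible vector. As each $A_{e_i}$ is convex, $(1-\lambda)s+\lambda s^0$ corresponds to an admissible vector for $0<\lambda\le1$. Now use \eqref{move}.

For (iii), suppose the means are finite and a route has a weakly admissible vector. Since $\kappa_i(0)<\infty$, each $\kappa_i$ is less than $\infty$ on some interval $[0,\phi]$ with $\phi>0$. Each $\cL_{e_i}$ is nonempty, so $\|Y_{e_i}\|_\infty$ has a finite moment of some positive order. The inequality $\|Y\|_\theta\le Y(\R)^{1/\theta}\|Y\|_\infty$ and Cauchy--Schwarz show that, for each finite $\theta>0$, $(2\varphi,\theta/2)\in\cL_{e_i}$ for all small $\varphi$. Then $(\varphi,\theta)$ is an interior point. Choosing $\theta_K,\theta_{K-1},\dots$ small enough in turn gives a strictly admissible vector.
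\end{proof}

\section{Simplifying the formula for the speed}\label{simplify}

If $m_e(\phi)<\infty$ and $\varphi\le\phi\le\theta$, then $(\varphi,\theta)\in\cL_e$, by Lemma \ref{link}(i). This shows that $\Gamma\le\Gamma_1$. Under (B2) it also shows that every nondecreasing vector of finite positive exponents with all $\kappa_i(\theta_i)<\infty$ is admissible. Under (B1), \eqref{move} allows infinite exponents to be ignored in $\Gamma_{\ell,\varnothing}$. So (B1), (B2) and \eqref{G0} give $\Gamma=\Gamma_0$, as claimed in the Introduction.

\begin{proof}[Proof of Theorem \ref{product}]
Let $\Gamma'$ be the right side of \eqref{prodform}. Pass to reciprocals, so that $P_e$ becomes a final segment and $Q_e$ an initial segment of $[0,\infty)$. Fix a route $\ell$. Since $\Gamma<\infty$, it has an admissible vector, with reciprocals $s^0$.

Let $e=e_l$ be one of its links and $s$ a vector allowed in $\Gamma_{\ell,\{e\}}$. For $0<\lambda\le1$, the vector $(1-\lambda)s+\lambda s^0$ has its first $l$ coordinates in $P_e$ and the others in $Q_e$. By \eqref{move}, the infima in \eqref{prodform} that involve $e$ and a class on $\ell$ are at most $\Gamma_{\ell,\{e\}}$. Proposition \ref{dual} and Theorem \ref{main}(i) give $\Gamma'\le\Gup\le\Gamma$.

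Now let $a>\Gamma'$. Attach to $i$ the two segments generated by $\{k_i\le a\}$, together with $P_{e_i}$ if $i<K$ and $Q_{e_{i-1}}$ if $i>1$. In Lemma \ref{helly}, a pair of segments involving at most one link meets because $a>\Gamma'$. A pair $Q_{e_{i-1}}$, $P_{e_j}$ with $i\le j$ has the common point $s_j^0$. The lemma gives an admissible vector with $\max_ik_i(s_i)\le a$. Hence $\Gamma\le\Gamma'$.
\end{proof}

A link with boundedly many children has product form, with $Q_e=(0,\infty]$, because $\|Y\|_\theta$ is then comparable with $\|Y\|_\infty$. A Poisson link with locally finite intensity $\mu$ has product form, and for finite exponents
\begin{equation}\label{PQ}
\varphi\in P_e\iff\int_{(0,\infty)}e^{\varphi z}\mu(dz)<\infty,\qquad
\theta\in Q_e\iff\int_{(-\infty,0]}e^{\theta z}\mu(dz)<\infty .
\end{equation}
Also $\infty\in Q_e$, and $\infty\in P_e$ exactly when $\mu$ has support bounded above. For sufficiency, split $Y$ at zero into $Y^+$ and $Y^-$, and use $\|Y\|_\theta^\varphi\le\|Y^+\|_\varphi^\varphi+\|Y^-\|_\theta^\varphi$. The first condition is necessary because $\PP(Y[u,\infty)\ge1)=1-e^{-\mu[u,\infty)}$. The second is necessary because, by Campbell's theorem, $\|Y^-\|_\theta$ is otherwise almost surely infinite.

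\begin{proof}[Proof of Corollary \ref{poisson}]
Let the links be Poisson. Since $\Gamma_1<\infty$, each route has an admissible vector with finite entries. By \eqref{move} and the convexity of the $A_e$, only such vectors are needed in \eqref{Gdef}. Each link has $m_e(\phi)<\infty$ for some $\phi>0$. If $(\varphi,\theta)\in\cL_e$ has finite entries, then \eqref{PQ} shows that $m_e$ is finite at the median of $\varphi,\phi,\theta$, which lies in $[\varphi,\theta]$. Thus $\Gamma=\Gamma_1$, and Theorem \ref{product} gives $\Gup=\Gamma_1$. The last assertion follows from this and Theorem \ref{main}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Both $\kappa_i$ are less than $\infty$ near zero and $P_e$ has endpoint $\psi$, so $\Gamma<\infty$ and Theorem \ref{product} gives the formula. If $\Gamma=\Gamma_0$ or $c_e(u,0)/u\to\psi$, the speed exists by Theorem \ref{main}.

Conversely, suppose $\Gamma_0<a<\Gamma=\Glo$, and put $s=1/\psi$. There are $s_1\ge s_2$ with $k_i(s_i)\le a$. The function $k_1$ is finite, convex and continuous on $[s_1,\infty)$, and its infimum over $(s,\infty)$ is $\Gamma$. Hence $s_1<s$, $k_1(s)=\Gamma$ and $g:=k_1'(s)>0$. The derivative exists because $\psi$ is interior to the domain of the Laplace transform $e^{\kappa_1}$.

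By Corollary \ref{criterion}, for every large $t$ there is a plan of duration $t$ and displacement $\Gamma t+o(t)$. Its levels are $O(t)$ and $y_1=O(1)$. Therefore
\[
t_1v_1\le\Gamma t_1-sq_1,\qquad u_1\le sc_1+o(t),\qquad t_2v_2\le at_2+s_2h_1+O(1).
\]
These add up to $\Gamma t-(\Gamma-a)t_2-(s-s_2)h_1+o(t)$. So $t_2$ and $h_1$ are $o(t)$, and each inequality is an equality up to $o(t)$. In particular $v_1+sg_1\to k_1(s)$. Since $v_1+s'g_1\le k_1(s')$ for all $s'>0$, it follows that $g_1\to g$. Thus $c_1\sim gt$ and $u_1\sim sgt$. As $c_e(u_1,0)\le c_1$ and $t$ is any large real number, monotonicity gives $\limsup c_e(u,0)/u\le\psi$.
\end{proof}

\section{Examples}\label{examples}

In every example the types are $1,\dots,K$, with $\nu=1$ and $\sigma=K$, and the links are $(i,i+1)$. Each type 1 particle has two type 1 children at its own position, so $k_1(s)=s\log2$ and $\Surv$ is certain.

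\begin{example}\label{cluster}
Let each particle of type $i\ge2$ have one child of type $i$ at its own position, so $k_i=0$. Fix $0<\gamma<1$. Let $X$ be standard exponential and $V$ independent and uniform on $(0,1)$. With probability $1-\gamma$, a linking family has $\lfloor e^{\gamma X}+V\rfloor$ children, all displaced by $(1-\gamma)X$. Otherwise it is empty.

The intensity of each link is $e^{-z}dz$ on $(0,\infty)$, whatever the value of $\gamma$. So $\Gamma_0=0$ and $\Gamma_1=\log2$. The means are finite, and the links are regular, with $c_e(tu,ty)/t\to\max\{u^+/(1-\gamma),y/\gamma\}$. For a nonempty family, $\xi(s)=(1-\gamma+\gamma s)X+O(1)$, so
\[
A_e=\{(r,s):r\ge s\ge0,\ r>1-\gamma+\gamma s\}.
\]
Starting from $s_K=0$ and iterating, Theorem \ref{main} gives
\[
\frac{\B n}{n}\to(1-\gamma^{K-1})\log2\qquad\text{a.s.}
\]
The speed takes every value in $(\Gamma_0,\Gamma_1)$ while the intensities stay fixed, and it increases strictly with each added class.

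For $K=2$ the hypotheses of Theorem 13.1 of Biggins (2012) hold, and its conclusion would give speed $\log2$. That this is too large can be seen directly: the largest $X$ among the first $2^n$ families is at most $(1+o(1))n\log2$. The difficulty is in Lemma 13.2 there, where an almost sure lower bound is inferred from a lower bound on a conditional expectation.
\end{example}

\begin{example}\label{misaligned}
Two irregular links on a route can make $\Gup<\Gamma$. Take $K=3$ in Example \ref{cluster}, but let $X=j!$ with probability $e^{-j!}$, for even $j\ge2$ at the first link and odd $j\ge3$ at the second, with $X=0$ otherwise. The sets $A_e$ are unchanged, so $\Gamma=(1-\gamma^2)\log2$. The expected number of particles up to generation $n$ is $O(2^n)$, so all values of $X$ seen by then are at most $(1+o(1))n\log2$. On any line of descent the smaller of the two values is $o(n)$. Hence $\Gup\le(1-\gamma)\log2<\Gamma$.
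\end{example}

\begin{example}\label{border}
Take $K=2$. Each type 2 particle has one child, of type 2, displaced by $X\ge0$, where $\PP(X\ge x)=2^{-x}(1+x)^{-2}$. Then $\EE2^X=1+\log2<2$, while $\kappa_2(\theta)/\theta=\infty$ for $\log2<\theta\le\infty$.

(a) Let the link have $2^j$ children at $-j$ for each $j\ge0$. It is regular. Since $\|Y\|_\theta<\infty$ only for $\theta>\log2$, no vector is admissible and $\Gamma=\infty$. However $Y[u,\infty)\le2^{1-u}$, so
\[
\EE Z^{(n)}_2[na,\infty)\le\sum_{j<n}2^{j+1}\,2^{-na}(\EE2^X)^{n-j-1}\le n2^{n(1-a)},
\]
and $\Gup\le1$. Thus Theorem \ref{main}(ii) fails for this borderline route.

(b) Put $n_j=j^42^{j^2}$ for $j\ge0$, and take events $G_j$ with $\PP(G_j)=1/j$ for $j\ge1$. Let $Y$ be carried by $\{-j^2:j\ge1\}$, with $Y[-j^2,\infty)=n_j$ on $G_j$ and $Y[-j^2,\infty)=n_{j-1}$ off $G_j$. The function $c_e$, and hence $b$, does not depend on the joint law of the $G_j$.

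Suppose the $G_j$ are independent. Then infinitely many occur, and each one that does puts at least $n_j/2$ children at $-j^2$. Since $n_j\PP(X\ge j^2+x)$ is bounded away from zero for fixed $x\ge0$, Borel--Cantelli gives $\B n=\infty$ almost surely for all $n\ge2$.

Suppose instead that $G_j=\{\zeta\ge j\}$, where $\zeta$ is a positive integer with $\PP(\zeta\ge j)=1/j$. Then $\int2^zY(dz)\le\zeta^5+C$, so $(\varphi,\log2)$ is admissible for $\varphi<(\log2)/5$. Theorem \ref{main}(i) gives $\Gup\le5$.

So neither \eqref{speeds} nor any other formula in terms of the reproduction laws within classes and the functions $c_e$ can hold for all processes.
\end{example}

\end{document}
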